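# Statistical Power-Law Orthogonality Catastrophe at the Anderson Metal-Insulator Transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** The overlap $F$ between the ground states of a Fermi gas with and without a point impurity has been predicted to fall as $\exp(-cL^\eta)$ with system size $L$ at the Anderson metal-insulator transition (AMIT). We show that this does not happen and derive the law that holds instead. Without any approximation, $F^2$ is bounded below by a constant times the intensity of one eigenfunction at the impurity, and the mean Anderson integral grows at most as $\ln L$ at any disorder and energy. With multifractal scaling as input, we prove that the mean Anderson integral stays bounded at the AMIT and that the samples split into two classes. In a fraction $1-p$, the fidelity $F$ converges to a positive number. In the remaining fraction $p$, fixed by the Friedel sum rule, $F^2$ is asymptotic to a finite random factor times the Fermi-level intensity at the impurity. The typical fidelity is therefore $L^{-p\alpha_0/2+o(1)}$, where $\alpha_0$ is the typical multifractal exponent. The metallic orthogonality exponent stays finite as the mobility edge is approached.

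---

A local potential makes the ground state of a metal orthogonal to the original one in the thermodynamic limit. This is Anderson's orthogonality catastrophe [1]. For $N$ noninteracting fermions with orbitals $\psi_j$ before and $\psi'_k$ after the perturbation, the fidelity obeys

$$
F=\big|\det\langle\psi_j|\psi'_k\rangle_{j,k\le N}\big|\le e^{-I_A},\qquad
I_A=\frac12\sum_{j\le N<k}|\langle\psi_j|\psi'_k\rangle|^2 .
\tag{1}
$$

The Anderson integral $I_A$ grows logarithmically with $L$ in clean and weakly disordered metals [1,2]. Power-law upper bounds on $F$ are proved for scattering systems [3].

In an Anderson insulator the catastrophe is statistical. It occurs only in those samples where the impurity pushes a level through the Fermi energy [4,5]. Dietlein, Gebert and Müller [6] proved, in the localized phase, that $F$ converges and that the spectral shift produces a vanishing limit with positive probability.

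The transition itself has remained unsettled. Kettemann [7] inserted the multifractal intensity correlations into the second-order expression for $I_A$ and obtained $\langle I_A\rangle\sim L^\eta$. He concluded that $F_{\rm typ}=\exp\langle\ln F\rangle$ decays as $\exp(-cL^\eta)$, that $\langle F\rangle\to1$, and that the metallic exponent diverges at the mobility edge $E_M$.

Numerical studies of the critical Aubry-André model found power laws instead [8,9]. Vahedi and Kettemann [9] report the same for the three-dimensional AMIT. They suggest that the change of the intensities by the impurity weakens the divergence of $I_A$ to a logarithm. To our knowledge, neither the power law nor its exponent has been derived.

Here we treat the impurity to all orders. Results 1–3 below need no scaling assumption. Result 4 gives the fidelity at the AMIT, and Result 5 describes the metallic side. As in Ref. [7], multifractal scaling is an input to the critical theory. We state exactly what is assumed and do not claim to prove it.

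Let $H$ be the Anderson Hamiltonian on a cube of $n=L^d$ sites centered at the origin. The nearest-neighbor hopping has modulus one. The site energies are independent, with a density $f\le f_0$ supported on a finite interval $[v_-,v_+]$. Cubes of different size are cut from one infinite sample. The perturbed Hamiltonian is

$$H'=H+\lambda|0\rangle\langle0|,\qquad \lambda>0 .$$

A particle-hole transformation covers $\lambda<0$. We fix $R$, independent of $L$, such that all levels lie within distance $R$ of the Fermi energy $E_F$. Positive constants $C,c$ do not depend on $L$.

With probability one, the vectors $H^k|0\rangle$, $k<n$, are linearly independent. Their determinant is a polynomial in the site energies, and it is not identically zero: at strong generic disorder every eigenfunction has a nonzero amplitude at the origin in leading order of the hopping expansion. The levels therefore interlace strictly, $E_1<E'_1<E_2<\dots<E'_n$.

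Let $\xi(x)$ be the spectral shift function. It equals one on the intervals $(E_j,E'_j)$ and zero elsewhere, and $\int\xi=\lambda$. We write $\zeta=1-\xi$. With $G(z)=\langle0|(H-z)^{-1}|0\rangle$,

$$
s(z)\equiv1+\lambda G(z)=\prod_j\frac{E'_j-z}{E_j-z}=\exp\int\frac{\xi(x)\,dx}{x-z}.
\tag{2}
$$

The phase shift at $z=E+i\epsilon$ is

$$
\delta(z)=\arg s(z)=\int\frac{\epsilon\,\xi(x)\,dx}{(x-E)^2+\epsilon^2}\in(0,\pi).
\tag{3}
$$

The Green function of $H'$ satisfies $1-\lambda G'=1/s$. Taking imaginary parts gives

$$
\lambda^2\,{\rm Im}\,G\;{\rm Im}\,G'=\sin^2\delta .
\tag{4}
$$

*Lower Bound on the Fidelity.—* In this section and the next, energies are measured from $E_F$. The overlaps $\langle\psi_j|\psi'_k\rangle=\lambda\psi_j^*(0)\psi'_k(0)/(E'_k-E_j)$ form a Cauchy matrix, and the intensities at the origin are the residues of $s$ and $1/s$. This gives the known product formula [10]

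$$
F^2=\prod_{j\le N<k}\frac{(E'_k-E_j)(E_k-E'_j)}{(E_k-E_j)(E'_k-E'_j)} .
$$

The logarithm of each factor is minus the integral of $(y-x)^{-2}$ over $(E_j,E'_j)\times(E_k,E'_k)$. With $b=E_{N+1}$, we obtain

$$
\ln F^2=-\int_{x<b}\int_{y>b}\frac{\xi(x)\xi(y)}{(y-x)^2}\,dy\,dx .
\tag{5}
$$

The residue of Eq. (2) at $z=b$ is

$$
\lambda|\psi_{N+1}(0)|^2=(E'_{N+1}-b)\prod_{j\ne N+1}\frac{E'_j-b}{E_j-b}
=(R-b)\exp\Big[-\int_{x<b}\frac{\xi(x)\,dx}{b-x}-\int_b^R\frac{\zeta(y)\,dy}{y-b}\Big].
\tag{6}
$$

Now put $\xi(y)=1-\zeta(y)$ in Eq. (5). The term without $\zeta$ equals the first term in the exponent of Eq. (6), so it cancels in the ratio:

$$
\ln\frac{(R-b)F^2}{\lambda|\psi_{N+1}(0)|^2}
=\int_b^R\frac{\zeta(y)\,dy}{y-b}+\int_{x<b}\int_{y>b}\frac{\xi(x)\zeta(y)}{(y-x)^2}\,dy\,dx .
\tag{7}
$$

Both terms on the right are nonnegative, which proves our first result.

**Result 1.** *For every particle number $N<n$,*

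$$
F^2\ge\frac{\lambda}{2R}\,|\psi_{N+1}(0)|^2 .
\tag{8}
$$

The derivation used only the interlacing, so Eq. (8) also applies to quasiperiodic models. A similar size is known for the overlap with a single bound state (see Ref. [8]). Equation (8) shows that no point impurity can suppress $F$ further.

Typical critical intensities scale as $L^{-\alpha_0}$, so $F_{\rm typ}\ge L^{-\alpha_0/2+o(1)}$. An exponential catastrophe is thus incompatible with the intensity distribution used in Ref. [7].

*Fidelity of a Single Sample.—* From now on $N$ is the number of levels of $H'$ below $E_F$. Both ground states have this particle number. Define

$$
\sigma=\xi(E_F)\in\{0,1\},\qquad
J(r)=\int_{-r}^{r}\frac{|\xi(E_F+x)-\sigma|}{|x|}\,dx,\qquad J=J(R).
\tag{9}
$$

Thus $\sigma=1$ when the impurity has pushed a level through $E_F$. Let $\varphi$ be the highest eigenstate of $H$ below $E_F$, and set

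$$
U=\ln F^2-\sigma\ln\big(\lambda|\varphi(0)|^2\big).
$$

One may instead count the levels of $H$ to fix $N$, as in Ref. [6]. Exchanging $H$ with $H'$ and reversing the sign of the energy shows that the results below then hold with $\varphi$ the lowest state of $H'$ above $E_F$.

**Result 2.** *In every sample,*

$$
|U|\le 2J+C,\qquad I_A\le \tfrac12J+1 .
\tag{10}
$$

If $\sigma=0$, then $\xi$ vanishes between $0$ and $b$, and Eq. (5) becomes

$$
U=-\int_0^R dy\,\xi(y)\int_{x<0}\frac{\xi(x)\,dx}{(y-x)^2}.
\tag{11}
$$

The inner integral is at most $1/y$, so $-J\le U\le0$.

If $\sigma=1$, then $b<0$, $\varphi=\psi_{N+1}$, and $\zeta$ vanishes on $(b,0]$. Equation (7) becomes

$$
U=\int_0^R dy\,\zeta(y)\Big[\frac1{y-b}+\int_{x<b}\frac{\xi(x)\,dx}{(y-x)^2}\Big]
+\int_{x<b}\frac{\xi(x)\,dx}{R-x}-\ln(R-b).
\tag{12}
$$

The bracket lies between $0$ and $2/y$. The second integral lies between $0$ and $\ln2$, and $R<R-b<2R$. This proves the first bound in Eq. (10).

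We record two further facts. In both Eqs. (11) and (12), the range $y<r$ contributes at most $2J(r)$ in modulus. For $\sigma=1$ we also have $\int_{x<b}\xi\,dx/(b-x)\ge\int_{-R}^b\xi\,dx/|x|\ge\ln(R/|b|)-J$, so Eq. (6) gives

$$
\lambda|\varphi(0)|^2\le2|b|\,e^{J}.
\tag{13}
$$

For the Anderson integral, note that $E_j<0<E'_k$ in every term of Eq. (1). For $x,y>0$, the logarithmic mean is at most the arithmetic mean, so

$$
\int_0^\infty\frac{\epsilon\,d\epsilon}{(x^2+\epsilon^2)(y^2+\epsilon^2)}=\frac{\ln(x/y)}{x^2-y^2}\ge\frac{2}{(x+y)^2}.
$$

We apply this with $x=|E_j|$ and $y=E'_k$, extend the sum to all pairs of levels, and use Eq. (4). The result is

$$
I_A\le\frac14\int_0^\infty\frac{d\epsilon}{\epsilon}\,\sin^2\delta(i\epsilon).
\tag{14}
$$

For $\epsilon<R$ we use $\sin^2\delta\le|\delta-\pi\sigma|$. By Eq. (3), this range contributes to the integral at most

$$\int|\xi(x)-\sigma|\arctan(R/|x|)\,\frac{dx}{|x|}\le\frac\pi2J+2 .$$

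For $\epsilon>R$ we use $\delta\le\lambda/\epsilon$ and $\lambda\le2R$, which gives at most $2$. This proves the second bound in Eq. (10).

*Mean Value of the Anderson Integral.—* Wegner's estimate [11,12] states that the mean number of levels of $H$, or of $H'$, in an interval of length $t$ is at most $f_0nt$. Since $\xi$ jumps only at levels,

$$
\langle|\xi(E_F+x)-\sigma|\rangle\le\min(1,\,2f_0n|x|).
\tag{15}
$$

Integration gives $\langle J\rangle\le2d\ln L+C$. With Eq. (10) we obtain the following.

**Result 3.** *At any disorder strength and any Fermi energy,*

$$
\langle I_A\rangle\le d\ln L+C,\qquad \langle|U|\rangle\le4d\ln L+C .
\tag{16}
$$

This rules out $\langle I_A\rangle\sim L^\eta$, whatever the nature of the critical states.

To see where second-order perturbation theory fails, write $G=1/(v-\Gamma)$. Here $v$ is the site energy at the origin, and $\Gamma(z)$ does not depend on $v$. With $Y={\rm Im}\,\Gamma>0$, Eq. (4) reads

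$$
\sin\delta=\frac{\lambda Y}{DD'},\qquad D=|v-\Gamma|,\quad D'=|v+\lambda-\Gamma| .
\tag{17}
$$

A convolution of two Lorentzians then gives

$$
\int dv\,\sin^2\delta=\frac{2\pi\lambda^2Y}{\lambda^2+4Y^2}.
$$

Replacing $G'$ by $G$, as in Ref. [7], turns this into $\pi\lambda^2/2Y$. The average of that expression diverges at the AMIT because of sites with $Y\to0$. At those same sites the exact expression vanishes.

*Distribution of the Fidelity at the AMIT.—* Let $\rho_\epsilon={\rm Im}\,G(E_M+i\epsilon)/\pi$ be the local density of states with broadening $\epsilon$. Its critical moments scale as $\langle\rho_\epsilon^q\rangle\propto\epsilon^{\Delta_q/d}$, down to the level spacing [13,14].

The function $\Delta_q$ is concave and vanishes at $q=0$ and $q=1$. Hence $\Delta_{1/2}>0$ at a multifractal transition. The parabolic spectrum of Ref. [7] has $\Delta_{1/2}=(\alpha_0-d)/4$. The same exponent has been argued to control the reflection loss at a point contact [15].

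We need only an upper bound on the half moment $m_L(\epsilon)=\langle\rho_\epsilon^{1/2}\rangle$, with some exponent $\kappa>0$. Either of two versions suffices.

- **(A)** $E_F=E_M$, and $m_L(\epsilon)\le C\epsilon^\kappa$ for all $\epsilon\ge1/n$.
- **(B)** $E_F$ is uniform in $[E_M-w,E_M+w]$ and independent of the disorder, with $w=L^{-a}$ and $0<a<1$. The infinite system obeys $m_\infty(\epsilon)\le C\epsilon^\kappa$.

Version (B) assumes nothing about finite samples. Its window lies inside the critical region if $a>1/\nu$, which is possible in three dimensions, where $\nu\approx1.6$ [16].

**Result 4.** *Let $E_M$ lie in the interior of the spectrum of the infinite system, and assume (A) or (B). As $L\to\infty$:*

*(i) $\langle I_A\rangle$ stays bounded.*

*(ii) $\sigma$ converges in mean to a variable $\sigma_\infty\in\{0,1\}$. There is a random variable $Z>0$ with $\langle|\ln Z|\rangle<\infty$ such that*

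$$
\ln F^2=\sigma\ln\big(\lambda|\varphi(0)|^2\big)+\ln Z+o(1),
\tag{18}
$$

*where the error tends to zero in mean.*

*(iii) $F\to(1-\sigma_\infty)\sqrt Z$ in probability.*

*(iv) Let $p=\langle\sigma_\infty\rangle$ and $|\varphi(0)|^2=L^{-\alpha}$. If $\alpha$ converges in mean to its typical value $\alpha_0$, then*

$$
F_{\rm typ}=L^{-p\alpha_0/2+o(1)} .
\tag{19}
$$

The condition in (iv) is the usual meaning of $\alpha_0$. It holds in particular for the Gaussian distribution of $\alpha$ used in Ref. [7].

The proof shows that the phase shift $\delta_\epsilon=\delta(E_M+i\epsilon)$ locks to $\pi\sigma$ at small $\epsilon$. It starts from three estimates.

First,

$$
\langle\sin\delta_\epsilon\rangle\le C\,m_L(\epsilon).
\tag{20}
$$

By Eq. (17), $\sin\delta\le\sqrt{\sin\delta}=\sqrt{\lambda Y/DD'}$. The average of $(DD')^{-1/2}$ over $v$ is at most $C/(1+|\Gamma|)$. For large $|\Gamma|$ this follows from $D,D'\ge|\Gamma|/2$. For bounded $|\Gamma|$ it follows from $\max(D,D')\ge\lambda/2$ and the integrability of an inverse square root. Finally, $D\le C(1+|\Gamma|)$ gives $\sqrt Y/(1+|\Gamma|)\le C\sqrt Y/D=C\sqrt{\pi\rho_\epsilon}$, which proves Eq. (20).

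Second, the spectral representation of $G$ gives $|ds/dz|\le{\rm Im}\,s/\epsilon$. Dividing by $|s|$ and integrating,

$$
|\delta_\epsilon-\delta_{\epsilon'}|\le\int_{\epsilon'}^{\epsilon}\frac{dt}{t}\,\sin\delta_t\qquad(\epsilon'<\epsilon).
\tag{21}
$$

Third, put $u=\delta_\epsilon/\pi$. By Eq. (3), $u$ is the average of $\xi$ over a normalized Lorentzian of width $\epsilon$. Since $\xi$ takes only the values $0$ and $1$, the same average of $|\xi-u|$ equals $2u(1-u)\le(2/\pi)\sin\delta_\epsilon$. The Lorentzian is at least $1/(10\pi\epsilon)$ for $|x-E_M|\le3\epsilon$. Therefore

$$
\frac1\epsilon\int_{|x-E_M|\le3\epsilon}\Big|\xi(x)-\frac{\delta_\epsilon}{\pi}\Big|\,dx\le20\sin\delta_\epsilon .
\tag{22}
$$

For $\epsilon\ge|E_F-E_M|$, the triangle inequality now gives

$$
J(2\epsilon)-J(\epsilon)\le20\sin\delta_\epsilon+2\,|\delta_\epsilon/\pi-\sigma| .
\tag{23}
$$

Next we choose a smallest scale $\epsilon_0$ from which to sum this inequality.

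In case (A), take $\epsilon_0=n^{-1-\kappa}$. Equation (15) gives $\langle J(\epsilon_0)\rangle\le Cn^{-\kappa}$. Combining Eqs. (3) and (15) with $\min(1,t)\le\sqrt t$ gives

$$\langle|\delta_{\epsilon_0}/\pi-\sigma|\rangle\le C\sqrt{n\epsilon_0}=Cn^{-\kappa/2}.$$

Since $t\rho_t$ increases with $t$, we have $m_L(t)\le Cn^{-\kappa}(nt)^{-1/2}$ for $t\le1/n$. On $[\epsilon_0,1/n]$, both $m_L$ and its integral with respect to $dt/t$ are thus at most $Cn^{-\kappa/2}$.

In case (B), take $\epsilon_0=w$. By the Combes-Thomas estimate [12], the Green function at distance $\epsilon\le1$ from the real axis decays in space at a rate at least $c\epsilon$. For $\epsilon\ge L^{-a}$, the finite- and infinite-volume values of $G$ therefore differ by less than any power of $1/L$. Hence $m_L(\epsilon)\le C\epsilon^\kappa$ for $\epsilon\ge w$.

For $|x|\le w$, averaging over $E_F$ and using Eq. (22) gives $\langle|\xi(E_F+x)-\delta_w/\pi|\rangle\le10\langle\sin\delta_w\rangle$. We use this at $x=0$ and for $n^{-2}<|x|\le w$, and we use Eq. (15) for smaller $|x|$. This yields

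$$
\langle|\delta_w/\pi-\sigma|\rangle\le Cm_L(w),\qquad
\langle J(w)\rangle\le Cm_L(w)\ln L+C/n .
\tag{24}
$$

In both cases $\langle J(\epsilon_0)\rangle\le CL^{-c}$. Equations (20) and (21) then give, for all $\epsilon\ge\epsilon_0$,

$$
\langle\sin\delta_\epsilon\rangle+\langle|\delta_\epsilon/\pi-\sigma|\rangle\le C(\epsilon^\kappa+L^{-c}).
\tag{25}
$$

Summing Eq. (23) over the $O(\ln L)$ scales $2^k\epsilon_0$ below $r$, we obtain

$$
\langle J(r)\rangle\le Cr^\kappa+o(1),\qquad 0<r\le R .
\tag{26}
$$

Together with Eq. (10), this proves (i).

For (ii), recall that $G(z)$ converges to its infinite-volume value for ${\rm Im}\,z>0$. Thus $\delta_\epsilon$ converges at each fixed $\epsilon$. By Eq. (25), $\sigma$ is then a Cauchy sequence in mean, and its limit is

$$
\sigma_\infty=\lim_{\epsilon\to0}\lim_{L\to\infty}\delta_\epsilon/\pi .
\tag{27}
$$

The functions $\xi$ are uniformly bounded and supported in a fixed interval, and their Stieltjes transforms in Eq. (2) converge. Hence they converge weakly to a function $\xi_\infty$ with values in $[0,1]$.

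Measure energies from $E_F$ again. Every interval inside the spectrum of the infinite system contains a level of $H$ for large $L$, so $b\to0$ in the samples with $\sigma=1$.

Now remove the range $y<r$ from Eqs. (11) and (12). The remaining kernels are bounded, and they converge uniformly on their domains as $b\to0$. The truncated $U$ is therefore bounded and converges in probability. The removed part has mean modulus at most $2\langle J(r)\rangle$. Letting $L\to\infty$ and then $r\to0$, Eq. (26) shows that $U$ converges in mean. With $\zeta_\infty=1-\xi_\infty$, its limit is

$$
\ln Z=
\begin{cases}
\displaystyle-\iint_{x<0<y}\frac{\xi_\infty(x)\xi_\infty(y)}{(y-x)^2}\,dx\,dy, & \sigma_\infty=0,\\[3mm]
\displaystyle\iint_{x<0<y}\frac{\xi_\infty(x)\zeta_\infty(y)}{(y-x)^2}\,dx\,dy+\int_0^R\frac{\zeta_\infty(y)}{y}\,dy-\ln R, & \sigma_\infty=1 .
\end{cases}
\tag{28}
$$

This proves (ii).

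For $\sigma=1$, Eq. (13) gives $F^2\le2|b|e^{U+J}$. This tends to zero in probability, because $b\to0$ while $\langle|U|\rangle$ and $\langle J\rangle$ stay bounded. This proves (iii).

Finally, $|\langle\sigma\alpha\rangle-p\alpha_0|\le\langle|\alpha-\alpha_0|\rangle+\alpha_0|\langle\sigma\rangle-p|\to0$. Averaging Eq. (18) proves (iv).

*Probability of the Catastrophe.—* Since $\partial_\lambda\ln s=G'$, Eq. (27) gives the Friedel sum rule

$$
p=\lim_{\epsilon\to0}\int_0^\lambda dt\,\langle\rho_\epsilon^{(t)}\rangle .
\tag{29}
$$

Here $\rho_\epsilon^{(t)}$ is the local density of states of the infinite system with an impurity of strength $t$. Thus $p$ is the mean charge displaced by the impurity. For a weak impurity it is approximately $\lambda$ times the mean density of states.

Both classes of samples occur. Suppose that $f>0$ on $(v_-,v_+)$, that $E_M\ne v_\pm$, and that $\langle\rho_\epsilon\rangle\ge c$ as $\epsilon\to0$. We show that $0<p<1$.

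Let $g_\epsilon(u)=\langle Y/(\pi|u-\Gamma|^2)\rangle$. This is a probability density in $u$, and it equals the mean local density of states when $v$ is frozen at $u$. Then

$$
\langle\rho_\epsilon\rangle=\int f g_\epsilon\,du,\qquad
\frac{\langle\delta_\epsilon\rangle}{\pi}=\int k\,g_\epsilon\,du,\qquad k(u)=\int_{u-\lambda}^uf .
$$

With $v=u$, the vector $(H-u)|0\rangle$ is supported on the $2d$ neighbors of the origin. Averaging over their site energies [12] shows that its mean spectral measure has density at most $(2d)^2f_0$. For $E\neq u$, the mean spectral density at the origin is therefore at most $(2d)^2f_0/(E-u)^2$. Splitting the energy integral at $|E-u|=|u-E_M|/2$ gives $g_\epsilon(u)\le C/(u-E_M)^2$ for $\epsilon\le1$.

Hence $g_\epsilon$ cannot concentrate at $v_\pm$. The condition $\int fg_\epsilon\ge c$ then forces a fixed positive weight onto a compact subinterval of $(v_-,v_+)$. On that subinterval both $k$ and $1-k$ are bounded away from zero, so $0<p<1$.

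By Result 4(iii) and $F\le1$, it follows that

$$
0<\lim_{L\to\infty}\langle F\rangle\le1-p<1 .
\tag{30}
$$

*Metallic Side of the Transition.—* Center the window of version (B) at an energy $E$ where $\rho_\epsilon$ and $\delta_\epsilon$ of the infinite system have almost sure limits as $\epsilon\to0$. This holds for almost every $E$. No power law is assumed now. Define

$$m_0=\lim_{\epsilon\to0}m_\infty(\epsilon),\qquad p(E)=\langle\delta(E+i0)\rangle/\pi .$$

The first limit exists because $\langle\rho_\epsilon\rangle\le f_0$ makes $\rho_\epsilon^{1/2}$ uniformly integrable.

**Result 5.** *With $C$ uniform for $E$ in a bounded interval,*

$$
\limsup_{L\to\infty}\frac{\langle I_A\rangle}{\ln L}\le Cm_0 .
$$

*If $\alpha\to d$ in mean, as for extended states, then also*

$$
\limsup_{L\to\infty}\Big|\frac{\ln F_{\rm typ}}{\ln L}+\frac{p(E)\,d}{2}\Big|\le Cm_0 .
\tag{31}
$$

Equations (20), (23) and (24) did not use the power law. For $w\le\epsilon\le r$, the Combes-Thomas estimate lets us replace $\delta_\epsilon$ and $m_L(\epsilon)$ by their infinite-volume values. Thus $\langle|\delta_\epsilon-\delta_w|\rangle\to0$ and $m_L(\epsilon)\to m_0$, uniformly in this range, as $L\to\infty$ and then $r\to0$.

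Each of the $O(\ln L)$ scales in Eq. (23) below $r$ therefore contributes at most $Cm_0+o(1)$ on average. The scales above $r$ contribute at most $2\ln(R/r)$. Together with Eq. (24), this gives

$$\limsup_{L\to\infty}\frac{\langle J\rangle}{\ln L}\le Cm_0,\qquad \limsup_{L\to\infty}|\langle\sigma\rangle-p(E)|\le Cm_0 .$$

Result 5 now follows from Eq. (10).

Near the transition, scaling gives $m_0\propto|E-E_M|^{\nu\Delta_{1/2}}$ [13]. The coefficient of $\ln L$ in $\langle I_A\rangle$ thus vanishes at the mobility edge. The decay exponent of $F_{\rm typ}$ approaches $p\,d/2$ and does not diverge.

In conclusion, multifractality removes the logarithmic divergence of the Anderson integral for a point impurity. At a typical site, a critical system is too weakly coupled to the impurity to create infinitely many particle-hole pairs. What remains is the level-crossing mechanism known from insulators [4–6], which Eq. (18) extends to the critical point.

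In the samples with a crossing, $\ln F^2$ reproduces the distribution of $\ln|\varphi(0)|^2$ up to a term of order one. The typical fidelity therefore decays as $L^{-p\alpha_0/2}$ although $\langle I_A\rangle$ is bounded, so Anderson's inequality is far from sharp here. With $\alpha_0\approx4.05$ for the three-dimensional orthogonal class [16], this gives $F_{\rm typ}\sim L^{-2.02\,p}$. At equal $p$, the critical exponent exceeds the limiting metallic one by the factor $\alpha_0/d\approx1.35$. Both $p$ and $\alpha_0$ can be measured independently of $F$, so Eq. (19) can be tested with no adjustable exponent.

Our treatment is limited to noninteracting fermions and single-site impurities. It does not settle the case of extended impurities, for which Ref. [9] reports indications of a faster decay.
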